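\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Short geodesics that rule out quasi-arithmeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Douba's theorem that, in every dimension, closed hyperbolic manifolds that are not quasi-arithmetic can have arbitrarily small systole. The failure of quasi-arithmeticity is read off from the length of the short geodesic itself. No results on trace fields, Zariski density, or separability are used.
\end{abstract}

\maketitle

The {\em systole} of a closed hyperbolic $n$-manifold is the length of its shortest closed geodesic. It can be made as small as one likes by pinching a curve when $n=2$, and by Dehn filling when $n=3$. Agol \cite{Agol} achieved the same for $n=4$ by cutting an arithmetic manifold along two disjoint totally geodesic hypersurfaces that come very close to each other, and doubling the result. Belolipetsky--Thomson \cite{BT} and Bergeron--Haglund--Wise \cite{BHW} showed that such hypersurfaces can be found for all $n$.

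Thomson \cite{Thomson} noticed that these doubles are always quasi-arithmetic, a notion due to Vinberg \cite{Vinberg}. Here a lattice in $\Isom(\mathbb{H}^n)$, or the corresponding quotient, is called {\em quasi-arithmetic} if a finite-index subgroup of it lies in $\mathbf{G}(k)$ under an isogeny between $\mathbf{G}(\mathbb{R})$ and $\Isom(\mathbb{H}^n)$, where $\mathbf{G}$ is an algebraic group over a totally real number field $k\subset\mathbb{R}$ such that $\mathbf{G}^\sigma(\mathbb{R})$ is compact for all nonidentity embeddings $\sigma\colon k\to\mathbb{R}$. By combining Agol's construction with the hybrids of Gromov and Piatetski-Shapiro~\cite{GPS}, Douba proved the following, of which this note gives a simpler proof.

\begin{theorem}[Douba \cite{Douba}]\label{main}
Let $n\geq 2$ and $\epsilon>0$. Then some closed hyperbolic $n$-manifold has systole $<\epsilon$ and is not quasi-arithmetic.
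\end{theorem}

The proof in \cite{Douba} takes its building blocks from \cite{BT}, and excludes quasi-arithmeticity using three further results: Mila's computation of the trace field of a gluing \cite{Mila}, Zariski density of the fundamental groups of the blocks \cite{GPS}, and the fact that a quasi-arithmetic lattice shares its trace field with its Zariski-dense subgroups \cite{BDR}. (A general criterion of this kind is given in \cite{BGV}.) We keep Douba's gluing pattern, but replace these three results with one observation. The short geodesic has length $\log(\lambda_1\lambda_2)$, with one factor from each block, and $\lambda_1\lambda_2$ is Galois conjugate to $\lambda_1/\lambda_2$. No length in a quasi-arithmetic manifold behaves in this way. We also construct the blocks directly, in a few lines, so that the only substantial theorem we quote is the compactness of the standard arithmetic manifolds.

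Two further ideas are borrowed. Keeping hyperplanes apart by playing a field norm against the Cauchy--Schwarz inequality is the idea behind \cite[Lem.~3.1]{BT}. Our constraint on lengths comes from the argument relating arithmetic manifolds to Salem numbers \cite{NR,ERT}, with integrality left out. We note also that a single geodesic is used to detect nonintegral traces in \cite[Rem.~3]{Douba}, and nonarithmeticity in \cite{HZ}.

Here are the standard facts that we need. Let $\mathcal{O}=\mathbb{Z}[\sqrt2]$, and let $*$ denote the conjugation $\sqrt2\mapsto-\sqrt2$. Let $f$ be a diagonal quadratic form over $\mathcal{O}$ of signature $(n,1)$ with $f^*$ positive definite, let $\langle\cdot,\cdot\rangle$ be its bilinear form, and let $\mathbb{H}_f\cong\mathbb{H}^n$ be the upper sheet of $\{f=-1\}$. The elements of $\mathrm{O}(f;\mathcal{O})$ preserving $\mathbb{H}_f$ form a cocompact lattice \cite{BHC,MT}. Those congruent to the identity modulo an integer $N\geq3$ form a finite-index subgroup $\Gamma_f(N)$, which is torsion-free by Minkowski's lemma. A vector $w$ with $f(w)>0$ defines a hyperplane $H_w=w^\perp\cap\mathbb{H}_f$, and by \cite[\S3.2]{Ratcliffe},
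\begin{equation}\label{distance}
\cosh\dist(H_w,H_{w'})=\max\left\{1,\ \frac{|\langle w,w'\rangle|}{\sqrt{f(w)f(w')}}\right\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta=\sqrt[4]{2}$. Given $s\in\mathcal{O}$ with $s>\theta$, put
\begin{equation}\label{length}
\lambda_1=\frac{s+\theta}{s-\theta},\qquad
\lambda_2=\frac{s\sqrt3+\theta}{s\sqrt3-\theta},\qquad
\ell=\log(\lambda_1\lambda_2).
\end{equation}
We will build a closed hyperbolic $n$-manifold with a closed geodesic of length $\ell$, and then show that no such manifold is quasi-arithmetic. This suffices, since $\ell<\epsilon$ when $s$ is a large integer.

Let $a_1=s^2$ and $a_2=3s^2$. For $i=1,2$, consider the form
\[
f_i=a_ix_0^2+x_1^2+\dots+x_{n-1}^2-\sqrt2\,x_n^2,
\]
the group $\Gamma_i=\Gamma_{f_i}(N)$, and the closed manifold $V_i=\Gamma_i\backslash\mathbb{H}_{f_i}$. Let $u=e_0$ and $v=e_0+e_n$, where $e_0,\dots,e_n$ is the standard basis. By \eqref{distance}, the distance $d_i$ between $H_u$ and $H_v$ in $\mathbb{H}_{f_i}$ satisfies $\cosh^2 d_i=a_i/(a_i-\sqrt2)$. Thus $\tanh d_i=\theta/\sqrt{a_i}$, that is, $e^{2d_i}=\lambda_i$. The common perpendicular from $H_u$ to $H_v$ lies in the span of $u$ and $v$, so it starts at $p=e_n/\theta$. It runs into the side $\{x_0>0\}$, which contains $H_v$.

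We claim that if $N$ is large, then for $i=1,2$ and all $\gamma\in\Gamma_i$,
\begin{enumerate}[label=(\roman*)]
\item\label{same} if $w\in\{u,v\}$ and $\dist(\gamma H_w,H_w)\leq\ell$, then $\gamma w=w$;
\item\label{different} $\dist(\gamma H_u,H_v)\geq d_i$.
\end{enumerate}
Indeed, for $w,w'\in\{u,v\}$, the number $t=\langle\gamma w,w'\rangle-\langle w,w'\rangle$ lies in $N\mathcal{O}$, so $tt^*\in N^2\mathbb{Z}$. As $\gamma^*$ preserves the positive definite form $f_i^*$, the Cauchy--Schwarz inequality gives $|t^*|\leq C_i:=2(a_i^*+\sqrt2)$. If $t\neq0$, we get $|t|\geq N^2/C_i$, and then \eqref{distance} gives $\dist(\gamma H_w,H_{w'})>\ell>d_i$ once $N$ exceeds a bound independent of $\gamma$. If $t=0$ and $w\neq w'$, this distance equals $d_i$. If $t=0$ and $w=w'$, then $f_i(\gamma w-w)=-2t=0$, and so $\gamma w=w$ because $f_i^*$ is definite. This proves the claim. Fix such an $N$.

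By \ref{same}, the hyperplanes $H_u$ and $H_v$ cover closed, embedded, two-sided totally geodesic hypersurfaces $S_i$ and $T_i$ of $V_i$. By \ref{different}, these are disjoint, and the image $\omega_i$ of the common perpendicular is a shortest path between them, so it meets them only at its endpoints. By \ref{same} again, the stabilizer of $H_u$ in $\Gamma_i$ consists of the matrices $\mathrm{diag}(1,\delta)$ with $\delta\in\Gamma_q(N)$, where $q$ is the restriction of $f_i$ to $\{x_0=0\}$. Since $q$ does not depend on $i$, both $S_1$ and $S_2$ are the manifold $S=\Gamma_q(N)\backslash\mathbb{H}_q$.

Cut $V_i$ along $S_i\cup T_i$ to get a compact, possibly disconnected, manifold $X_i$. Its boundary consists of two copies of $T_i$ and two copies $S^\pm$ of $S$, labeled by the sign of~$x_0$. Glue $X_1$ to $X_2$ by the identity maps of $S^+$ and $S^-$. The arcs $\omega_1$ and $\omega_2$ both leave $S^+$ orthogonally at the image of $p$, so they join into a geodesic arc orthogonal to the remaining boundary at both ends. Now double along that boundary. The arc doubles to a closed geodesic of length $2d_1+2d_2=\ell$, and the component $M$ containing it is a closed hyperbolic $n$-manifold.

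It remains to see that $M$ is not quasi-arithmetic. We have $\sqrt3\notin\mathbb{Q}(\theta)$, since otherwise this quartic field would equal the totally real field $\mathbb{Q}(\sqrt2,\sqrt3)$, whereas $\theta$ has nonreal conjugates. So some automorphism $\tau$ of $\overline{\mathbb{Q}}\subset\mathbb{C}$ fixes $\theta$ and negates $\sqrt3$. It fixes $s\in\mathbb{Z}[\theta^2]$, whence
\[
\tau(\lambda_1)=\lambda_1,\qquad \tau(\lambda_2)=\lambda_2^{-1}.
\]
Suppose that $M$ is quasi-arithmetic, with $\mathbf{G}$ and $k$ as in the definition. Then for some integer $j\geq1$, an element $g\in\pi_1(M)$ of translation length $L=j\ell$ comes from $\mathbf{G}(k)$, so the characteristic polynomial $\chi$ of $\Ad(g)$ has coefficients in $k$. The eigenvalues of $g$ on $\mathbb{R}^{n+1}$ are $e^{\pm L}$ and $n-1\geq1$ numbers of modulus $1$, and the adjoint representation is $\bigwedge^2\mathbb{R}^{n+1}$. Hence every root of $\chi$ has modulus $1$ or $e^{\pm L}$, and some root $\mu$ has modulus $e^L$. For $\sigma\neq\mathrm{id}$, the roots of $\chi^\sigma$ have modulus $1$, because $\mathbf{G}^\sigma(\mathbb{R})$ is compact. Thus all roots of the rational polynomial $P=\prod_{\sigma\colon k\to\mathbb{R}}\chi^\sigma$ have modulus $1$ or $e^{\pm L}$. These roots include $\mu$ and $\bar\mu$ and are permuted by $\tau$, so
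\[
(\lambda_1/\lambda_2)^{2j}=\tau(e^{2L})=|\tau(\mu)|\,|\tau(\bar\mu)|=e^{rL}=(\lambda_1\lambda_2)^{rj}
\]
for some integer $r$. In other words, $\lambda_1^{2-r}=\lambda_2^{2+r}$. This positive number is both fixed and inverted by $\tau$, so it equals $1$. As $\lambda_1,\lambda_2>1$, we get $r=2$ and $r=-2$, a contradiction.
\end{proof}

\begin{remark}
The last paragraph uses nothing about $M$ except the number $\ell$, so no quasi-arithmetic manifold of any dimension has a closed geodesic of this length. It also applies to the broader definition of quasi-arithmeticity in which the lattice virtually comes from the rational points of a $\mathbb{Q}$-group whose real points are isogenous to the product of $\Isom(\mathbb{H}^n)$ with a compact group. One then takes $P$ to be the characteristic polynomial of $\Ad(g)$ on the Lie algebra of that $\mathbb{Q}$-group.
\end{remark}

Douba and Huang \cite{DH} showed, using quasi-arithmetic examples, that systoles of closed hyperbolic $n$-manifolds are dense in $(0,\infty)$. Arguing as they do, we can compute the systole of $M$ exactly and obtain the following complement to Theorem~\ref{main}.

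\begin{theorem}\label{dense}
Let $n\geq2$. For every $s\in\mathcal{O}$ with $s>\sqrt[4]2$, the number $\ell$ in \eqref{length} is the systole of a closed hyperbolic $n$-manifold that is not quasi-arithmetic. In particular, the systoles of such manifolds are dense in $(0,\infty)$.
\end{theorem}

\begin{proof}
For $1\neq\gamma\in\Gamma_i$, let $t=\mathrm{tr}(\gamma)-(n+1)\in N\mathcal{O}$. Since $\gamma^*\neq1$ preserves a definite form, we have $0<|t^*|\leq2n+2$, and so $|t|\geq N^2/(2n+2)$. On the other hand, $|t|\leq2\cosh\ell+2n$ if $\gamma$ has translation length $\leq\ell$. We may therefore take $N$ so large in the proof of Theorem \ref{main} that $V_1$ and $V_2$ have systole $>\ell$.

Let $c$ be a closed geodesic of length $\leq\ell$ in $M$. It cannot lie in one of the four pieces of the double, namely $X_1$, $X_2$, and their mirror images, so the boundaries of these pieces cut it transversally into arcs. An arc in a copy of $X_i$ lifts to a segment in $\mathbb{H}_{f_i}$ joining two distinct hyperplanes, each a $\Gamma_i$-translate of $H_u$ or $H_v$. By \ref{same}, there is one of each kind, and by \ref{different}, the arc has length $\geq d_i$. At one end of each arc, then, $c$ passes between copies of $X_1$ and $X_2$ in the same half of the double, and at the other end it passes between $X_i$ and its mirror image. Hence $c$ has an arc in each of the four pieces, and its length is at least $2d_1+2d_2=\ell$. So $M$ has systole $\ell$.

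Finally, $\mathcal{O}$ is dense in $\mathbb{R}$, and \eqref{length} defines a continuous surjection $s\mapsto\ell$ from $(\theta,\infty)$ to $(0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol}
{\sc I.~Agol}, {\em Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290 (2006).

\bibitem{BT}
{\sc M.~V. Belolipetsky and S.~A. Thomson}, {\em Systoles of hyperbolic manifolds}, Algebr. Geom. Topol., 11 (2011), pp.~1455--1469.

\bibitem{BHW}
{\sc N.~Bergeron, F.~Haglund, and D.~T. Wise}, {\em Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2), 83 (2011), pp.~431--448.

\bibitem{BDR}
{\sc N.~Bogachev, S.~Douba, and J.~Raimbault}, {\em Infinitely many commensurability classes of compact Coxeter polyhedra in $\mathbb{H}^4$ and $\mathbb{H}^5$}, arXiv:2309.07691 (2023).

\bibitem{BGV}
{\sc N.~Bogachev, D.~Guschin, and A.~Vesnin}, {\em On quasi-arithmeticity of hyperbolic gluings}, arXiv:2307.07000 (2023).

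\bibitem{BHC}
{\sc A.~Borel and Harish-Chandra}, {\em Arithmetic subgroups of algebraic groups}, Ann. of Math. (2), 75 (1962), pp.~485--535.

\bibitem{Douba}
{\sc S.~Douba}, {\em Systoles of hyperbolic hybrids}, Tunis. J. Math., 7 (2025), pp.~193--198; arXiv:2309.16051.

\bibitem{DH}
{\sc S.~Douba and J.~Huang}, {\em Density of systoles of hyperbolic manifolds}, C. R. Math. Acad. Sci. Paris, 362 (2024), pp.~1819--1824.

\bibitem{ERT}
{\sc V.~Emery, J.~G. Ratcliffe, and S.~T. Tschantz}, {\em Salem numbers and arithmetic hyperbolic groups}, Trans. Amer. Math. Soc., 372 (2019), pp.~329--355.

\bibitem{GPS}
{\sc M.~Gromov and I.~Piatetski-Shapiro}, {\em Nonarithmetic groups in Lobachevsky spaces}, Inst. Hautes \'Etudes Sci. Publ. Math., 66 (1988), pp.~93--103.

\bibitem{HZ}
{\sc J.~Huang and M.~Zevenbergen}, {\em Systolic lattice extensions of classical Schottky groups}, arXiv:2505.24118 (2025).

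\bibitem{Mila}
{\sc O.~Mila}, {\em The trace field of hyperbolic gluings}, Int. Math. Res. Not. IMRN, (2021), pp.~4392--4412.

\bibitem{MT}
{\sc G.~D. Mostow and T.~Tamagawa}, {\em On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. (2), 76 (1962), pp.~446--463.

\bibitem{NR}
{\sc W.~D. Neumann and A.~W. Reid}, {\em Arithmetic of hyperbolic manifolds}, in Topology '90, de Gruyter, Berlin, 1992, pp.~273--310.

\bibitem{Ratcliffe}
{\sc J.~G. Ratcliffe}, {\em Foundations of Hyperbolic Manifolds}, 2nd ed., Grad. Texts in Math. 149, Springer, New York, 2006.

\bibitem{Thomson}
{\sc S.~Thomson}, {\em Quasi-arithmeticity of lattices in $\mathrm{PO}(n,1)$}, Geom. Dedicata, 180 (2016), pp.~85--94.

\bibitem{Vinberg}
{\sc E.~B. Vinberg}, {\em Discrete groups generated by reflections in Loba\v{c}evski\u{\i} spaces}, Mat. Sb. (N.S.), 72(114) (1967), pp.~471--488.

\end{thebibliography}

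\end{document}
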